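\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{\bf The second smallest base in which $1$ has countably many expansions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider expansions $x=\sum_{i\ge1}\delta_iq^{-i}$ with digits $\delta_i\in\{0,1\}$ in a base $q\in(1,2)$. Zou, Wang, Lu and Baker proved that the first base after the golden ratio in which $1$ has exactly $\aleph_0$ expansions is the root $q_3\approx1.68042$ of $x^5-x^4-x^3-x+1$. Their proof combines several earlier classification theorems with tables of numerically computed roots. We give a short proof that needs neither. It also recovers the fact that between the golden ratio and $q_3$ there are just two bases in which some point has exactly $\aleph_0$ expansions.
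\end{abstract}

\section{Introduction}

Fix $q\in(1,2)$. For $x\in[0,\frac1{q-1}]$, the elements of
$$
\Sigma_q(x):=\Big\{(\delta_i)\in\{0,1\}^{\mathbb N}: x=\sum_{i=1}^\infty\frac{\delta_i}{q^i}\Big\}
$$
are the \emph{$q$-expansions} of $x$. Write $G=\frac{1+\sqrt5}{2}$. For $m\in\mathbb N\cup\{\aleph_0\}$, let $\mathcal B_m$ consist of those $q\in[G,2)$ for which $\#\Sigma_q(x)=m$ for some $x$, and let $\mathcal B_{1,m}$ consist of those for which $\#\Sigma_q(1)=m$. Each of the polynomials
\begin{align*}
P_1(x)&=x^6-x^4-x^3-2x^2-x-1,\\
P_2(x)&=x^6-2x^4-x^3-1,\\
P_3(x)&=x^5-x^4-x^3-x+1
\end{align*}
has one root in $(G,2)$. These roots are $q_1\approx1.64541$, $q_2\approx1.65462$ and $q_3\approx1.68042$. The background to our subject is as follows.
\begin{itemize}
\item If $q<G$, then $\#\Sigma_q(x)=2^{\aleph_0}$ for all $x\in(0,\frac1{q-1})$ \cite{EJK}.
\item $G\in\mathcal B_{1,\aleph_0}$ \cite{EHJ}.
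\item $\min\mathcal B_2\approx1.71064$ \cite{Sid09}, and $\min\mathcal B_k\approx1.75488$ for every integer $k\ge3$ \cite{BS}.
\item $\mathcal B_{\aleph_0}\cap(G,q_1]=\{q_1\}$ \cite{Baker}.
\end{itemize}

Our purpose is to simplify the proof of the main theorem of Zou, Wang, Lu and Baker \cite{ZWLB}.

\begin{theorem}\label{thm1}
$\min\big(\mathcal B_{1,\aleph_0}\cap(G,2)\big)=q_3$.
\end{theorem}

The argument also yields their other two results.

\begin{theorem}\label{thm2}
$\mathcal B_{\aleph_0}\cap(G,q_3]=\{q_1,q_2,q_3\}$.
\end{theorem}

\begin{corollary}\label{cor}
$\#\Sigma_q(1)=2^{\aleph_0}$ for all $q\in(1,q_3)\setminus\{G\}$.
\end{corollary}

The proof in \cite{ZWLB} is the only earlier one that we know. It covers $(G,q_1)$ by Baker's theorem, whose proof rests on twelve families of inequalities, and it uses the theorems on $\mathcal B_2$ and $\mathcal B_k$ to control finite branches. On $[q_1,q_3]$ it lists the possible transitions between branching points, solves each for $q$, and compares the solutions in three tables. Finally it excludes $q_1$ and $q_2$ by estimates at their negative Galois conjugates.

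We keep the branching framework of \cite{Baker,ZWLB}, but treat all of $(G,q_3]$ at once. In a suitable coordinate, the branching points having a branch with a unique expansion are $\ep+q^{-j}$ and $1-q^{-j}$, where $\ep=q^2-q-1$, and their order does not depend on $q$. We show that an orbit which branches only at these points must, up to reflection, pass through the single point $\theta=q^2(q^2-1)\ep$. Only three positions are possible for $\theta$, and they give $P_1$, $P_2$ and $P_3$. Every estimate follows from $q>G$ and $P_3(q)\le0$. The bases $q_1$ and $q_2$ are then excluded from $\mathcal B_{1,\aleph_0}$ because $q_1-1$ and $q_2-1$ are not algebraic units. The proofs of Theorems \ref{thm1} and \ref{thm2} assume no result from the literature.

Section 2 introduces the coordinate and collects the formulas we need. Theorem \ref{thm2} is proved in Section 3, and Theorem \ref{thm1} and its corollary in Section 4.

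\section{Preliminaries}

From now on $G<q\le q_3$ and $\ep:=q^2-q-1$. The condition $q>G$ says that
\begin{equation}\label{A}
\ep>0,\qquad\text{or equivalently}\qquad q^{-1}+q^{-2}<1.
\end{equation}
We have $P_3(q)=q^3\ep-(q-1)$, and $P_3(q)/(q-1)=q^3(q-\frac1{q-1})-1$ is strictly increasing for $q>G$. So the condition $q\le q_3$ says that
\begin{equation}\label{B}
q^2\ep\le1-q^{-1},\qquad\text{with equality exactly when }q=q_3.
\end{equation}

We use the usual dynamical description of expansions (see \cite{Baker}), with all points multiplied by $q^2-1$. For $x\in I:=[0,q+1]$ put
$$
N(x):=\#\Sigma_q\Big(\frac{x}{q^2-1}\Big),\qquad T_0(x):=qx,\qquad T_1(x):=qx-(q^2-1).
$$
The \emph{children} of $x$ are those of $T_0(x),T_1(x)$ that lie in $I$. There is always at least one. A \emph{path} is a sequence of points, each a child of the preceding one. The \emph{descendants} of $x$ are the points on paths starting at $x$, including $x$ itself. A sequence $(\delta_i)$ is an expansion of $x/(q^2-1)$ exactly when $T_{\delta_n}\cdots T_{\delta_1}(x)\in I$ for all $n$. Hence $N(x)$ is the number of infinite paths from $x$. The reflection $\overline x:=q+1-x$ interchanges $T_0$ and $T_1$, so it preserves paths and $N$.

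The points with two children form the \emph{switch region}
$$
S=\{s(u):\ep\le u\le1\}\subset(1,q),\qquad\text{where } s(u):=1+\frac uq.
$$
In the coordinate $u$, the reflection and the two children are given by
\begin{equation}\label{children}
\overline{s(u)}=s(u^*),\qquad T_1(s(u))=u-\ep,\qquad T_0(s(u))=\overline{1-u},
\end{equation}
where $u^*:=1+\ep-u$.

The first lemma is a special case of \cite[Theorem 2]{GS}. We prove it by repulsion from a $2$-cycle, as in \cite[Lemma 3.1]{Baker}.

\begin{lemma}\label{unique}
A point $x\in[0,1)$ has $N(x)=1$ if and only if $x=q^{-j}$ for some $j\in\{1,2,\dots,\infty\}$, where $q^{-\infty}:=0$.
\end{lemma}

\begin{proof}
The paths $0,0,\dots$ and $q^{-j},\dots,q^{-1},1,q,1,q,\dots$ avoid $S$, so these points have $N=1$. Any other $x\in[0,1)$ is carried into $(1,q)$ by a power of $T_0$. It remains to see that each point of $(1,q)\setminus S$ has a descendant in $S$. By reflection we may take the point to be $1+t$ with $0<t<\ep/q$. Then $T_1T_0(1+t)=1+q^2t$, and $q^2t<q\ep<1/q$ by (\ref{B}). So the iterates of $T_1T_0$ cannot jump over $S$, and one of them lands in it.
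\end{proof}

Returns to $S$ are described by the maps
$$
F_n(u):=q^2-q^n(1-u)\qquad(n\ge2).
$$
In particular $F_2(u)=q^2u$.

\begin{lemma}\label{return}
If $u$ and $v=F_n(u)$ both lie in $[\ep,1]$, then there is a path from $T_0(s(u))$ to $s(v)$ that meets $S$ only at its last point.
\end{lemma}

\begin{proof}
We have $q^{n-1}(1-u)=q-v/q=\overline{s(v)}\in S\subset(1,q)$. Thus the points $q^i(1-u)$, $0\le i\le n-1$, form a path, and all but the last lie in $[0,1)$. Reflect this path and use (\ref{children}).
\end{proof}

For $j\in\{1,2,\dots,\infty\}$ put
$$
a_j:=\ep+q^{-j},\qquad b_j:=a_j^*=1-q^{-j},
$$
and let $H$ be the set of all these numbers. By (\ref{children}) and Lemma \ref{unique}, \emph{a point $s(u)\in S$ has a child with $N=1$ if and only if $u\in H$}. Up to scaling, $s(a_j)$ and $s(b_j)$ are the points $\mathbf z_j$ and $\mathbf y_j$ of \cite{ZWLB}.

\begin{lemma}\label{orderlemma}
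We have
\begin{multline}\label{order}
\ep=a_\infty<\dots<a_4<a_3\le q^{-2}<b_1<a_2<q^{-1}\\
<b_2<a_1<b_3<b_4<\dots<b_\infty=1.
\end{multline}
\end{lemma}

\begin{proof}
The inequality $a_3\le q^{-2}$ is (\ref{B}), while $q^{-2}<b_1$ and $q^{-1}<b_2$ are (\ref{A}). Next, $b_1=q^{-2}\ep+q^{-2}<a_2<qa_3\le q^{-1}$. Applying $*$ to $a_3<b_1<a_2$ gives $b_2<a_1<b_3$.
\end{proof}

The next identities show that $a_1$ and $a_3$ lead to the same point in every base. This accounts for the six polynomials common to the last rows of Table 2 and the first rows of Table 3 in the arXiv version of \cite{ZWLB}.

\begin{proposition}\label{thetaprop}
Let $\theta:=q^2(q^2-1)\ep$. Then
\begin{gather}
F_4(a_1)=\theta,\qquad F_3(a_2)=\theta/q,\qquad q^2(q^2a_3)^*=\theta^*,\label{ident}\\
q^2\ep<\theta/q<\theta\le a_1.\label{bounds}
\end{gather}
\end{proposition}

\begin{proof}
From the definitions,
\begin{align*}
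F_4(a_1)&=q^4\ep-(q^4-q^3-q^2)=(q^4-q^2)\ep,\\
F_3(a_2)&=q^3\ep-(q^3-q^2-q)=(q^3-q)\ep,\\
q^2(q^2a_3)^*&=q^2\big(1-q^{-1}-(q^2-1)\ep\big)=1+\ep-\theta.
\end{align*}
The first inequality in (\ref{bounds}) is $q<q^2-1$. For the last, (\ref{B}) gives $\theta\le(q^2-1)(1-q^{-1})=a_1$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Call a nonempty set $V\subseteq H$ a \emph{trap} if, for every $u\in V$, it contains $u^*$ and all those $F_n(u)$ that lie in $[\ep,1]$.

The next lemma is the branching argument of \cite[Proposition 2.7]{Baker}, which goes back to Sidorov. We apply it to the property $N>1$ instead of the property that $N$ is infinite. This change makes the theorems on $\mathcal B_2$ and $\mathcal B_k$ unnecessary.

\begin{lemma}\label{branch}
If $1<N(x)<2^{\aleph_0}$, then there is a trap $V$ such that, for each $u\in V$, either $s(u)$ or its reflection is a descendant of $x$.
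\end{lemma}

\begin{proof}
Suppose that every descendant $y$ of $x$ with $N(y)>1$ has a descendant in $S$ whose two children both have $N>1$. Applying this to $x$, then to the two children obtained, and so on, we get $2^{\aleph_0}$ paths from $x$, a contradiction.

So $x$ has a descendant $y$ with $N(y)>1$ whose descendants in $S$ all belong to $s(H)$. Let $V$ be the set of $u\in[\ep,1]$ such that $s(u)$ is a descendant of $y$ or of $\overline y$. Then $V\subseteq H$, and $V$ is nonempty because $N(y)>1$. It is a trap by (\ref{children}) and Lemma \ref{return}.
\end{proof}

\begin{theorem}\label{trap}
Let $V$ be a trap. Then $V$ contains $a_1$ or $a_3$, and $\theta\in\{a_3,b_1,a_1\}$.
\end{theorem}

\begin{proof}
Since $F_2(u)=q^2u$ and $a_3\le q^{-2}$, we have $q^2u\in V$ whenever $u\in V$ and $u\le a_3$.

\smallskip
\noindent\emph{Step 1: $V$ does not meet $[q^2\ep,a_3)$.}
By (\ref{order}), a point of $V$ in this interval is some $a_j$ with $j\ge4$. It satisfies $q^{-j}\ge(q^2-1)\ep>q\ep$. So $j$ is finite, and
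$$
a_{j-2}<q^2a_j=q^2\ep+q^{2-j}<q^{1-j}+q^{2-j}<q^{3-j}.
$$
But $H$ has no point in $(a_{j-2},q^{3-j})$. For $j=4,5$ this can be read off (\ref{order}), and for $j\ge6$ the interval lies between the consecutive points $a_{j-2}$ and $a_{j-3}$ of $H$. This contradicts $q^2a_j\in V$.

\smallskip
\noindent\emph{Step 2: if $a_2\in V$, then $\theta/q\in V\cap\{a_3,b_1\}$.}
Proposition \ref{thetaprop} gives $\theta/q\in V$ and $q^2\ep<\theta/q\le a_1/q<a_2$. Now apply Step 1 and (\ref{order}).

\smallskip
\noindent\emph{Step 3: $V$ contains $a_1$ or $a_3$.}
Let $j\le\infty$ be least with $a_j\in V$, or equivalently with $b_j\in V$. Then $V$ has no point strictly between $a_j$ and $b_j$. If $j\ge4$, then $q^2a_j$ is such a point, since (\ref{B}) and (\ref{A}) give
$$
a_j<q^2a_j\le q^2\ep+q^{-2}\le1-q^{-1}+q^{-2}<b_3<b_j.
$$
Hence $j\le3$. If $j=2$, then Step 2 puts $a_3$ or $b_1^*=a_1$ in $V$.

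\smallskip
\noindent\emph{Step 4: the position of $\theta$.}
By Step 3 and Proposition \ref{thetaprop} we have $\theta\in V$. Indeed, from $a_1$ we reach $\theta$ by $F_4$, and from $a_3$ we reach it through $q^2a_3$, $(q^2a_3)^*$ and $\theta^*$. Step 1, (\ref{order}) and (\ref{bounds}) now show that
$$
\theta\in\{a_3,b_1,a_2,b_2,a_1\}.
$$
Suppose that $\theta\in\{a_2,b_2\}$. Then $a_2\in V$, so $\theta\in\{qa_3,qb_1\}$ by Step 2. Since $a_2<qa_3$ and $a_2<b_2=(1+q^{-1})b_1<qb_1$, the only possibility is $\theta=b_2=qa_3$. But $\theta=b_2$ means $\ep=q^{-4}$, and then $a_3=(1+q)\ep<q^2\ep<\theta/q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Substituting $\ep=q^2-q-1$ gives
\begin{gather*}
\frac{\theta-a_3}{q^2-1}=q^2a_3-b_3=\frac{q-1}{q^3}\,P_1(q),\\
\theta-b_1=\frac{q-1}{q}\,P_2(q),\qquad \theta-a_1=\frac{q^2-1}{q}\,P_3(q).
\end{gather*}
Thus Lemma \ref{branch} and Theorem \ref{trap} show that
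\begin{equation}\label{dich}
1<N(x)<2^{\aleph_0}\ \text{ for some }x\in I\quad\Longrightarrow\quad q\in\{q_1,q_2,q_3\}.
\end{equation}

For the converse we use the cycles found in \cite{Baker} for $q_1$ (where the fact that $q_1\in\mathcal B_{\aleph_0}$ is credited to Hare and Sidorov) and in \cite{ZWLB} for $q_2$ and $q_3$. By the formulas above and (\ref{ident}),
$$
F_2(a_3)=b_3\ \text{ at }q_1,\qquad F_4(a_1)=b_1\ \text{ at }q_2,\qquad F_4(a_1)=a_1\ \text{ at }q_3.
$$
Let $w=s(a_3)$ in the first case and $w=s(a_1)$ in the other two. One child of $w$ has $N=1$. By Lemma \ref{return}, the other leads without branching to $w$ or $\overline w$. By reflection the same is true of $\overline w$. So one path from $w$ returns to $\{w,\overline w\}$ forever, exactly one path leaves it at each visit, and there are no others. Hence $N(w)=\aleph_0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

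In our scaling $\#\Sigma_q(1)=N(q^2-1)$. Since $q^2-1>q$, the only child of $q^2-1$ is
$$
T_1(q^2-1)=(q-1)(q^2-1)=1+q\ep=s(q^2\ep).
$$
This point lies in $S$ by (\ref{B}). Therefore
\begin{equation}\label{one}
\#\Sigma_q(1)=N(s(q^2\ep))>1.
\end{equation}
By (\ref{dich}), $\#\Sigma_q(1)=2^{\aleph_0}$ for all $q\in(G,q_3]\setminus\{q_1,q_2,q_3\}$. Three bases remain.

\begin{theorem}\label{q3}
If $q=q_3$, then $\#\Sigma_q(1)=\aleph_0$.
\end{theorem}

\begin{proof}
Equality holds in (\ref{B}), so $s(q^2\ep)=s(b_1)=\overline{s(a_1)}$. We saw at the end of Section 3 that $N(s(a_1))=\aleph_0$. Now use (\ref{one}).
\end{proof}

\begin{theorem}\label{q12}
If $q=q_i$ with $i\in\{1,2\}$, then $\#\Sigma_q(1)=2^{\aleph_0}$.
\end{theorem}

\begin{proof}
Suppose not. By (\ref{one}), Lemma \ref{branch} and Theorem \ref{trap}, either $s(a_j)$ or its reflection is a descendant of $q^2-1$, for some $j\in\{1,3\}$. The path $s(a_j),q^{-j},\dots,1,q$ and its reflection both contain the point $1$, because $\overline q=1$. So $1$ is a descendant of $q^2-1$. Both $T_0$ and $T_1$ preserve $(q^2-1)\mathbb Z[q]$, and hence
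$$
1=(q^2-1)f(q)\qquad\text{for some }f\in\mathbb Z[x].
$$
The monic polynomial $P_i$ is irreducible, as we check below, so it divides $1-(x^2-1)f(x)$ in $\mathbb Z[x]$. Setting $x=1$ shows that $P_i(1)$ divides $1$. This is false, since $P_1(1)=-5$ and $P_2(1)=-3$.

For irreducibility, reduce $P_1$ and $P_2$ modulo $2$ to get $x^6+x^4+x^3+x+1$ and $x^6+x^3+1$. Both are congruent to $1$ modulo $x$ and modulo $x^3+1=(x+1)(x^2+x+1)$, so they have no factor of degree $1$ or $2$. Neither is a product of two irreducible cubics, since over $\mathbb F_2$ those products are $x^6+x^2+1$, $x^6+x^4+1$ and $x^6+x^5+\dots+x+1$.
\end{proof}

Thus $1$ has $2^{\aleph_0}$ expansions in every base $q\in(G,q_3)$ and $\aleph_0$ expansions in base $q_3$. This proves Theorem \ref{thm1}. Together with the result of \cite{EJK} for $q<G$ stated in Section 1, it also proves Corollary \ref{cor}.

\end{document}
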